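\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1.}}~}

\title{Lower Quotas Cannot Be Approximately Satisfied\\
in the Hospitals/Residents Problem, Even with Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hospital that attracts fewer residents than its lower quota can be run at a reduced level, or it can be closed.
If both are allowed, one may hope for a stable matching in which every open hospital receives a fixed fraction of its lower quota, while no closed hospital is wanted by enough residents to reopen it.
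Known counterexamples rule out only fractions above roughly one half.

We prove that no positive fraction can be guaranteed.
For every $\alpha$ we construct a market in which every such matching leaves some open hospital with less than a $1/\alpha$ fraction of its lower quota.
The lower quotas take only two values, the hospitals have a master list, and the upper quotas are arbitrary.
Hence, in contrast to markets with couples, stability cannot be restored by changing the quotas, even by an arbitrarily large constant factor.
We also show that it is NP-hard to distinguish markets with an exactly stable matching from markets in which the fraction $1/\alpha$ is unattainable.
The proof combines cyclic preferences with digraphs of large girth in which every small vertex set is dominated.
The case of identical lower quotas remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Hospitals/Residents problem of Gale and Shapley~\cite{GS62}, residents are assigned to hospitals within the hospitals' upper quotas, in such a way that no resident and hospital would rather deviate together.
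Such a stable matching always exists, but it may leave a hospital with too few residents to function.
When preferences are strict, passing to another stable matching does not help, by the rural hospitals theorem~\cite{GS85,Roth86}.
The usual way to express a hospital's needs is a \emph{lower quota}, and the question is then what to do with a hospital that falls short of it.

One answer is to let the hospital operate at a reduced level.
Goko, Makino, Miyazaki, and Yokoi~\cite{GMMY22} measure this level by the \emph{satisfaction ratio} $s_M(h)=\min\{1,|M(h)|/\ell(h)\}$, where $M(h)$ is the set of residents assigned to hospital $h$ and $\ell(h)$ is its lower quota.
They use ties in the preference lists to increase the sum of these ratios.
This cannot protect every hospital, since an unpopular one may be nearly empty in all stable matchings.
A second answer, due to Bir\'o, Fleiner, Irving, and Manlove~\cite{BFIM10}, is to close the hospital.
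A closure is legitimate only if fewer than $\ell(h)$ residents prefer $h$ to their assignment.
In this model a stable matching need not exist.

We study what can be achieved by using the two answers together.
Call a matching \emph{$\alpha$-stable} if
\begin{itemize}
\item no resident forms a blocking pair with an open hospital,
\item no closed hospital $h$ is preferred by $\ell(h)$ residents to their assignments, and
\item every open hospital has satisfaction ratio at least $1/\alpha$.
\end{itemize}
For $\alpha=1$ this is the stability of Bir\'o et al.
Our question is the following.
\begin{quote}
\emph{Is there a constant $\alpha$ such that every market has an $\alpha$-stable matching?}
\end{quote}

There are good reasons to expect a positive answer.
Couples also destroy the existence of stable matchings, but Nguyen and Vohra~\cite{NV18} restore it by changing each upper quota by at most two.
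Without upper quotas, a theorem of Jiang, Munagala, and Wang~\cite{JMW20} gives a constant factor for the \emph{sum} of the lower quotas of the open hospitals (see Proposition~\ref{prop:sum}).
Moreover, the known counterexamples are mild.
Fish, Gonczarowski, and Hart~\cite{FGH25} study the question for identical lower quotas and no upper quotas, under the name of stable menus of public goods.
They show that $\alpha$ must be at least $23/11$, prove an upper bound linear in the number of hospitals, and leave the gap open.
We know of no earlier lower bound beyond an absolute constant, whether or not the quotas are identical.

\head{Our Contributions}
We answer the question in the negative.
For every integer $\alpha\ge1$ there is a market with no $\alpha$-stable matching (Theorem~\ref{thm:main}).
Its lower quotas take just two values, $\ell$ and $(\alpha+1)\ell$, and its hospitals rank the residents by a master list.
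The conclusion holds for every choice of upper quotas, and a small modification makes all preference lists complete.

It follows that there is no near-feasibility theorem for lower quotas with closures, even in a weak multiplicative form.
For every $c$ there is a market that has no stable matching however each lower and upper quota is changed within a factor of $c$ (Corollary~\ref{cor:near}).

We then show that the obstruction is also computational.
For every fixed $\alpha$, it is NP-hard to distinguish markets that have a $1$-stable matching from markets that have no $\alpha$-stable matching (Theorem~\ref{thm:hard}).
Thus the best attainable minimum satisfaction ratio of the open hospitals cannot be approximated within any constant unless P${}={}$NP.
This strengthens the NP-hardness of the exact problem~\cite{BFIM10} to every constant gap.

Table~\ref{tab:results} summarizes the existence results.
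In it, $\kappa(1)$ denotes the worst factor for identical lower quotas and no upper quotas.
We do not determine whether $\kappa(1)$ is finite, so the question of Fish et al.\ in its original form is not settled here.
Our instances are also very large, and we claim no particular rate of growth in the number of hospitals.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|c|c|}\hline
Class of markets & Lower bound & Upper bound\\\hline\hline
All markets & $\infty$ (Thm.~\ref{thm:main}) & ---\\\hline
Lower quotas at most $L$ & $\Omega(\sqrt{\log L})$ (Cor.~\ref{cor:rates}) & $L$ (Sec.~\ref{sec:definition})\\\hline
Lower quotas within a ratio $\rho$\,$^*$ & $\rho-1$ (Cor.~\ref{cor:rates}) & $\rho\,\kappa(1)$ (Cor.~\ref{cor:rates})\\\hline
Residents' lists of length at most $\Delta$\,$^*$ & unbounded in $\Delta$ (Thm.~\ref{thm:main}) & $\Delta$ (Prop.~\ref{prop:local})\\\hline
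\end{tabular}
\caption{Bounds on the factor $\alpha$ needed to guarantee an $\alpha$-stable matching. Rows marked $*$ refer to markets without upper quotas.}
\label{tab:results}
\end{table}

\head{Techniques}
Opening a hospital can draw residents away from another hospital and force it to close, which leaves that hospital's remaining residents worse off.
When $\alpha$ is large, this effect is weak.
A hospital is forced to open only when $\ell(h)$ residents want it, and when it is forced to close it releases fewer than $\ell(h)/\alpha$.
One therefore expects a chain of openings and closures to die out.
Our construction accepts this loss and makes many weak effects add up.
It has three ingredients.

First, every large hospital is paired with a small one, which is closed exactly when the large one is open.
This closure releases a group of $q$ residents, where $q$ is a tiny fraction of the large quota.
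Because so few residents are released, the number of open large hospitals stays below a bound that does not depend on how many hospitals there are.

Second, the large hospitals are labeled by the vertices of a digraph, and a released group applies only to hospitals whose label has an arc to the group's own label.
We use the digraphs of Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHLNVW15}, which rest on a theorem of Haight~\cite{Haight73}.
In these digraphs every small set of vertices is acyclic and yet has a common in-neighbor.
By acyclicity, the open large hospitals can be ordered so that the $j$th released group has fewer than $j$ open hospitals to choose from.
The common in-neighbor supplies closed hospitals to which all these groups apply.

Third, each group has cyclic preferences of the kind familiar from Condorcet's paradox.
The $j$th group then contributes $\Omega(q/j)$ applicants to a typical one of these closed hospitals.
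The harmonic series diverges, so one of them is wanted by a full lower quota of residents.

Cyclic profiles are a standard source of lower bounds in this area~\cite{FGH25,JMW20}, and the digraphs were built for a problem on well-supported Nash equilibria.
What is new here is the pairing of large and small hospitals, and its use with these two tools to produce a harmonic sum in every matching.

\head{Related Work}
The model with closures was introduced in~\cite{BFIM10}.
Boehmer and Heeger~\cite{BH22} study its parameterized complexity and solve it in polynomial time when all lower quotas are at most two.
The work closest to ours is~\cite{FGH25}; see Fish~\cite{Fish26} for subsequent work on the same question.

If all hospitals must stay open, one can relax either the quotas or stability.
The first approach is taken in~\cite{GMMY22} and, for incomplete lists, by Makino, Miyazaki, and Yokoi~\cite{MMY22}.
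Goko et al.\ also show that, with ties and without closures, the minimum satisfaction ratio is inapproximable, because it is NP-hard to decide whether it can be positive.
Closures remove that obstruction, as an empty hospital no longer counts.
The second approach includes minimizing the number of blocking pairs~\cite{HIM16} and replacing stability by envy-freeness or relaxed stability~\cite{Yokoi20,KLNN20}.

For couples, Cs\'aji~\cite{Csaji26} shows that the near-feasible stable matchings of~\cite{NV18} are PPAD-hard to find.
For lower quotas, we show that near-feasible stable matchings need not exist at all.
Approximately stable committees~\cite{JMW20,CLRVW25} differ from our matchings in having one global budget in place of a requirement for each open hospital.

\head{Paper Organization}
Section~\ref{sec:definition} gives the definitions.
Section~\ref{sec:algorithm} contains two simple positive results.
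Section~\ref{sec:gap} proves the main theorem and its corollaries, and does not depend on Section~\ref{sec:algorithm}.
Section~\ref{sec:hardness} proves the hardness result.

\section{Problem Definition}\label{sec:definition}

An instance consists of a set $R$ of $n$ residents and a set $H$ of hospitals.
Each agent has a strict preference list over a subset of the other side, and acceptability is mutual.
We write lists from the most to the least preferred entry.
The hospitals have a \emph{master list} if all their lists are restrictions of one order on $R$.
Each hospital $h$ has integer quotas $1\le\ell(h)\le u(h)$.
We write $\ell_{\min}$ and $\ell_{\max}$ for the smallest and largest lower quota.

A \emph{matching} $M$ assigns each resident $r$ to at most one acceptable hospital $M(r)$, so that the set $M(h)$ of residents assigned to $h$ has size at most $u(h)$.
Lower quotas are not part of this definition.
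A hospital is \emph{open} if $M(h)\ne\emptyset$, and \emph{closed} otherwise.
A resident $r$ is a \emph{suitor} of $h$ if she finds $h$ acceptable and is either unmatched or prefers $h$ to $M(r)$.

A \emph{blocking pair} consists of an open hospital $h$ and a suitor $r$ of $h$ such that $|M(h)|<u(h)$ or $h$ prefers $r$ to some member of $M(h)$.
A \emph{blocking coalition} is a set of $\ell(h)$ suitors of a closed hospital $h$.
A matching with no blocking pair and no blocking coalition is \emph{unblocked}.
For $\alpha\ge1$, an unblocked matching is \emph{$\alpha$-stable} if
\[
|M(h)|\ \ge\ \ell(h)/\alpha\qquad\text{for every open hospital } h.
\]
We say \emph{stable} for $1$-stable.

Let $\gamma(I)$ be the least $\alpha$ for which the instance $I$ has an $\alpha$-stable matching.
The Gale--Shapley algorithm, run without regard to lower quotas, returns a matching with no blocking pair in which no closed hospital has a suitor.
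Hence $\gamma(I)\le\ell_{\max}$.
The number $1/\gamma(I)$ is the best minimum satisfaction ratio of the open hospitals over all unblocked matchings.

An instance is \emph{uncapacitated} if $u(h)\ge n$ for all $h$.
In that case the hospitals' preferences play no role, and a matching has no blocking pair if and only if every resident is at her best acceptable open hospital, whenever she has one.
For $S\subseteq H$, let $M_S$ be the matching that sends each resident to her best acceptable hospital in $S$, if any.Uncapacitated instances with identical lower quotas are the menu selection problems of~\cite{FGH25}.

\begin{example}
The standard example without a stable matching has three hospitals with $\ell=2$ and $u=3$, and three residents with lists
\[
r_1:\ h_1\ h_2,\qquad r_2:\ h_2\ h_3,\qquad r_3:\ h_3\ h_1.
\]
A stable matching could open at most one hospital, and the empty matching is blocked.
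If only $h_1$ is open, then $r_2$ and $r_3$ form a blocking coalition for $h_3$, and the other cases are symmetric.
Opening all three hospitals gives a $2$-stable matching, so $\gamma(I)=2$.
\end{example}

\section{Algorithm and Upper Bounds}\label{sec:algorithm}

This section records two easy positive results for uncapacitated instances.
They show what a counterexample must look like: it needs long preference lists, and it cannot come from a global shortage of residents.

Let $\Delta\ge1$ bound the length of the residents' lists.
Algorithm~\ref{alg:local} is the natural add-and-remove procedure, considered for identical thresholds in~\cite{FGH25}.

\begin{algorithm}[ht]
\caption{\sc Open or Close}\label{alg:local}
\begin{algorithmic}[1]
\STATE $S:=\emptyset$.
\WHILE{one of the following two steps applies}
\STATE If some $h\in S$ has $|M_S(h)|<\ell(h)/\Delta$, remove $h$ from $S$.
\STATE Otherwise, if some $h\notin S$ has at least $\ell(h)$ suitors in $M_S$, add $h$ to $S$.
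\ENDWHILE
\STATE Output $M_S$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:local}
On an uncapacitated instance, {\sc Open or Close} finds a $\Delta$-stable matching in polynomial time.
\end{proposition}
\begin{proof}
At termination, the open hospitals are exactly those in $S$, and $M_S$ is $\Delta$-stable.
To bound the running time, let each resident $r$ give distinct values $w_r(h)\in\{1,\dots,\Delta\}$ to her acceptable hospitals, with larger values for better hospitals, and the value $0$ to being unmatched.
Consider the integer
\[
\Phi(S)=\sum_{r\in R}w_r(M_S(r))-\sum_{h\in S}\ell(h).
\]
Adding $h$ raises the first sum by at least $\ell(h)$, so $\Phi$ does not decrease.
Removing $h$ lowers the first sum by at most $\Delta|M_S(h)|<\ell(h)$, so $\Phi$ increases.
Since $\Phi(\emptyset)=0$ and $\Phi\le\Delta n$, there are at most $\Delta n$ removals, and hence at most $\Delta n+|H|$ additions.
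\end{proof}

Jiang, Munagala, and Wang~\cite{JMW20} prove the following.
Suppose that $n$ voters have monotone weak preferences over the subsets of a finite set of candidates with positive additive weights $w$, and let $W>0$.
Then there is a set $S$ with $w(S)\le W$ such that every nonempty set $S'$ is strictly preferred to $S$ by fewer than $32\,n\,w(S')/W$ voters.

\begin{proposition}\label{prop:sum}
Every uncapacitated instance has an unblocked matching in which the lower quotas of the open hospitals sum to at most $32n$.
\end{proposition}
\begin{proof}
Apply the quoted theorem with $w=\ell$ and $W=32n$, where each resident compares sets of hospitals by their best acceptable members.
In $M_S$, a hospital $h\notin S$ has fewer than $\ell(h)$ suitors, and a hospital in $S$ has none.
\end{proof}

\section{Nonexistence of Approximately Stable Matchings}\label{sec:gap}

We now prove the main result.

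\begin{theorem}\label{thm:main}
For every integer $\alpha\ge1$ there is an instance with no $\alpha$-stable matching.
Its lower quotas take two values $\ell$ and $(\alpha+1)\ell$, where $\ell=2^{O(\alpha^2)}$, and its hospitals have a master list.
The conclusion holds for every choice of upper quotas with $u(h)\ge\ell(h)$.
\end{theorem}

\subsection{Two Tools}

A vertex $x$ of a digraph \emph{dominates} a vertex set $X$ if there is an arc from $x$ to every vertex of $X$.
Loops count as directed cycles of length one.
The following is the only outside result used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Anbalagan et al.~{\cite[Theorem~4.4]{AHLNVW15}}]\label{thm:digraph}
For all positive integers $k$ and $l$, there is a finite digraph in which every directed cycle has length at least $k$ and every set of at most $l$ vertices is dominated by some vertex.
\end{theorem}

The second tool concerns cyclic preferences.
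For $i,p\in\Z_q$, let $d(i,p)$ be the integer in $\{0,\dots,q-1\}$ congruent to $p-i$ modulo $q$.
A resident located at $i$ will prefer a hospital at position $p$ to one at position $p'$ whenever $d(i,p)<d(i,p')$.

\begin{lemma}\label{lem:circle}
Let $j\ge1$ and $q\ge2j$ be integers, and let $J\subseteq\Z_q$ with $|J|\le j$.
Then at least $q^2/(4j)$ pairs $(i,p)\in\Z_q\times\Z_q$ satisfy
\begin{equation}\label{eq:beats}
d(i,p)<d(i,p')\qquad\text{for all } p'\in J.
\end{equation}
\end{lemma}
\begin{proof}
If $J$ is empty, all $q^2$ pairs satisfy~\eqref{eq:beats}.
Otherwise $J$ cuts the cycle $\Z_q$ into $|J|$ intervals, whose lengths $g_1,\dots,g_{|J|}$ sum to $q$.
An interval of length $g$ that starts at $z\in J$ has the interior points $z+1,\dots,z+g-1$.
Every pair $(i,p)=(z+s,\,z+t)$ with $1\le s\le t\le g-1$ satisfies~\eqref{eq:beats}, because $d(i,p)=t-s$, while $d(i,p')\ge g-s$ for all $p'\in J$.
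There are $g(g-1)/2$ such pairs.
By the Cauchy--Schwarz inequality and $q\ge2j$, the total is at least
\[
\frac12\Bigl(\sum_{m=1}^{|J|}g_m^2-q\Bigr)\ \ge\ \frac12\Bigl(\frac{q^2}{j}-q\Bigr)\ \ge\ \frac{q^2}{4j}.\qedhere
\]
\end{proof}

\subsection{The Instance}\label{sec:instance}

Fix an integer $\alpha\ge1$, and put
\[
\rho=\alpha+1,\qquad K=\bigl\lceil e^{4\rho^2}\bigr\rceil,\qquad \sigma=4\rho^2K.
\]
Let $q$ be any integer with $q\ge2\sigma$.
By Theorem~\ref{thm:digraph}, there is a finite digraph $D=(V,E)$ such that
\begin{itemize}
\item[(D1)] $D$ has no directed cycle of length at most $\sigma$, and
\item[(D2)] every set of at most $\sigma$ vertices is dominated by some vertex.
\end{itemize}
We define an instance $I_\alpha$ as follows.

\paragraph{Hospitals.}
The set of \emph{large} hospitals is $A=V\times\Z_q$.
The hospital $a=(x,p)$ has \emph{label} $\lab(a)=x$ and \emph{position} $\pos(a)=p$.
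For each $a\in A$ there is also a \emph{small} hospital $b_a$.
The lower quotas are
\[
\ell(a)=\rho^2q,\qquad \ell(b_a)=\rho q.
\]
The upper quotas are arbitrary subject to $u(h)\ge\ell(h)$.
For $a\in A$, let
\[
A_a=\{a'\in A\mid(\lab(a'),\lab(a))\in E\}.
\]

\paragraph{Residents.}
For $B\subseteq A$ and $i\in\Z_q$, let $[B]_i$ be the list of the hospitals $a\in B$ in increasing order of $d(i,\pos(a))$.
Hospitals with the same position are listed in any fixed order.
There are three kinds of residents, whose numbers and lists are given in Figure~\ref{fig:lists}.

\begin{figure}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{lll}
Kind & Number & Preference list\\\hline
base resident at $i$ & $\sigma$ for each $i\in\Z_q$ & $[A]_i$\\
key resident of $a$ & $(\rho-1)q$ for each $a\in A$ & $a\quad b_a$\\
reserve resident of $a$ at $i$ & one for each $a\in A$ and $i\in\Z_q$ & $b_a\quad[A_a]_i$
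\end{tabular}
\caption{The residents of $I_\alpha$.}\label{fig:lists}
\end{figure}

The hospitals follow a master list in which all key residents precede all other residents.
Note that $b_a$ is acceptable to exactly $\rho q=\ell(b_a)$ residents, namely the key and reserve residents of $a$.
Note also that the only key residents who find $a$ acceptable are its own.

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $M$ is an $\alpha$-stable matching of $I_\alpha$.
We first show that the reserve residents of $a$ are released exactly when $a$ is open.

\begin{lemma}\label{lem:switch}
Let $a\in A$.
\begin{enumerate}
\item[\rm(i)] If $a$ is open, then $b_a$ is closed.
\item[\rm(ii)] If $a$ is closed, then all reserve residents of $a$ are assigned to $b_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that a key resident $r$ of $a$ is not assigned to $a$.
She is then a suitor of $a$.
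As $a$ has fewer than $u(a)$ key residents, it either has a vacancy or holds a resident who is not a key resident.
In both cases $(r,a)$ is a blocking pair.
Hence all key residents of $a$ are assigned to $a$, and
\[
|M(b_a)|\ \le\ q\ =\ \ell(b_a)/\rho\ <\ \ell(b_a)/\alpha .
\]
Since $M$ is $\alpha$-stable, $b_a$ is closed.

(ii) If $b_a$ were closed too, the key residents of $a$ would be unmatched.
Together with the reserve residents of $a$, who rank $b_a$ first, they would form a blocking coalition.
So $b_a$ is open.
If a reserve resident $r$ of $a$ were not assigned to $b_a$, we would have $|M(b_a)|\le\ell(b_a)-1<u(b_a)$, and $(r,b_a)$ would be a blocking pair.
\end{proof}

Let $k$ be the number of open large hospitals.
The next bound does not depend on the size of $D$, and this is what allows us to use (D1) and (D2).

\begin{lemma}\label{lem:few}
We have $k<\sigma$.
\end{lemma}
\begin{proof}
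A key resident of $a$ can be at a large hospital only if $a$ is open, because $a$ is the only large hospital on her list.
By Lemma~\ref{lem:switch}(ii), the same holds for a reserve resident of $a$.
Thus the large hospitals together hold at most $\sigma q+k\rho q$ residents.
Each open one holds at least $\rho^2q/\alpha$, so
\[
\sigma\ \ge\ k\Bigl(\frac{\rho^2}{\alpha}-\rho\Bigr)\ =\ k\,\frac{\rho(\rho-\alpha)}{\alpha}\ =\ k\,\frac{\rho}{\alpha}.
\]
As $\rho>\alpha$, we get $k\le\sigma\alpha/\rho<\sigma$.
\end{proof}

\begin{lemma}\label{lem:harmonic}
Some closed large hospital has at least
\[
\frac q4\Bigl(\frac{\sigma}{k+1}+\sum_{j=1}^{k}\frac1j\Bigr)
\]
suitors.
\end{lemma}
\begin{proof}
Let $X\subseteq V$ be the set of labels of the open large hospitals.
By Lemma~\ref{lem:few}, $|X|\le k<\sigma$.
By (D2), some vertex $x^*$ dominates $X$.
Since $D$ has no loops, $x^*\notin X$.
Hence the $q$ hospitals $c_p=(x^*,p)$, for $p\in\Z_q$, are all closed.
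We count the pairs $(r,p)$ such that $r$ is a suitor of $c_p$.

By (D1), the subdigraph induced by $X$ is acyclic.
Order $X$ so that each of its arcs goes from an earlier vertex to a later one.
List the open large hospitals as $a_1,\dots,a_k$ in the order of their labels, with equal labels in any order.
If $a_m\in A_{a_j}$, then $\lab(a_m)$ strictly precedes $\lab(a_j)$, so $m<j$.
Therefore the set
\[
J_j=\{\pos(a)\mid a\in A_{a_j}\text{ is open}\}
\]
has fewer than $j$ elements.

Consider the reserve resident of $a_j$ at $i$.
By Lemma~\ref{lem:switch}(i), she is not at $b_{a_j}$.
So she is either unmatched or assigned to a hospital in $A_{a_j}$ with position in $J_j$.
Every $c_p$ is on her list, because $(x^*,\lab(a_j))\in E$.
She is thus a suitor of $c_p$ whenever $(i,p)$ satisfies~\eqref{eq:beats} for $J=J_j$.
Since $q\ge2\sigma\ge2j$, Lemma~\ref{lem:circle} shows that the reserve residents of $a_j$ contribute at least $q^2/(4j)$ pairs.

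Similarly, let $J_0=\{\pos(a_1),\dots,\pos(a_k)\}$.
A base resident at $i$ is a suitor of $c_p$ whenever $(i,p)$ satisfies~\eqref{eq:beats} for $J=J_0$.
There are $\sigma$ base residents at each $i$, and we have $|J_0|\le k+1$ and $q\ge2(k+1)$.
By Lemma~\ref{lem:circle}, the base residents contribute at least $\sigma q^2/(4(k+1))$ pairs.

These $k+1$ groups of residents are disjoint.
Adding their contributions and averaging over the $q$ values of $p$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k<K$, then $\sigma/(k+1)\ge\sigma/K=4\rho^2$.
If $k\ge K$, then $\sum_{j=1}^k1/j\ge\ln K\ge4\rho^2$.
In both cases, Lemma~\ref{lem:harmonic} gives a closed large hospital with at least $\rho^2q$ suitors.
They contain a blocking coalition, which is a contradiction.
So $I_\alpha$ has no $\alpha$-stable matching.
With $q=2\sigma$, the two lower quotas are $\ell=8\rho^3K=2^{O(\alpha^2)}$ and $\rho\ell$.
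\end{proof}

\subsection{Consequences}

The incomplete lists in $I_\alpha$ are only a convenience.

\begin{corollary}\label{cor:complete}
For every integer $\alpha\ge1$ there is an instance with complete preference lists, two values of lower quotas, and no $\alpha$-stable matching.
\end{corollary}
\begin{proof}
Add to $I_\alpha$ a hospital $z$ with lower quota $\rho q$, and $\rho q$ new residents who rank $z$ first.
Let $u(z)$ be the total number of residents.
Append $z$ to the list of every old resident.
Then complete all residents' lists arbitrarily after $z$, and give every hospital the whole master list, with the new residents at the end.

Let $M$ be $\alpha$-stable in the new instance.
The new residents force $z$ to be open.
Every resident is then assigned to $z$ or to a hospital she prefers to $z$, as otherwise she forms a blocking pair with $z$.
Deleting $z$ and the new residents leaves a matching of $I_\alpha$ in which each hospital keeps its residents and its suitors.
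This matching is $\alpha$-stable, which is impossible.
\end{proof}

The next corollary excludes near-feasible stable matchings.
It allows lower quotas to be raised as well as lowered, so it also covers the relaxation in which only larger coalitions may block.

\begin{corollary}\label{cor:near}
For every integer $c\ge1$ there is an instance with quotas $\ell^\circ,u^\circ$ that has no stable matching under any integer quotas $\ell',u'$ satisfying
\[
\ell^\circ(h)/c\le\ell'(h)\le c\,\ell^\circ(h)
\quad\text{and}\quad
u^\circ(h)/c\le u'(h)\le c\,u^\circ(h)
\qquad\text{for all } h.
\]
\end{corollary}
\begin{proof}
Take $I_\alpha$ with $\alpha=c^2$ and with $q$ divisible by $c$, and let $\ell$ denote its lower quotas.
Put $\ell^\circ=\ell/c$ and $u^\circ=c\ell$.
Then $\ell/\alpha\le\ell'\le\ell\le u'$.
In a stable matching for $\ell',u'$, every open hospital has at least $\ell(h)/\alpha$ residents, and every closed hospital has fewer than $\ell(h)$ suitors.
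Such a matching is $\alpha$-stable for $I_\alpha$ with upper quotas $u'$, which we have ruled out.
\end{proof}

Finally, let $\kappa(\rho)$ be the supremum of $\gamma(I)$ over the uncapacitated instances with $\ell_{\max}\le\rho\,\ell_{\min}$.

\begin{corollary}\label{cor:rates}
There are instances with $\ell_{\max}\le L$ and $\gamma(I)=\Omega(\sqrt{\log L})$ as $L\to\infty$.
Moreover, for every integer $\rho\ge2$,
\[
\rho-1\ \le\ \kappa(\rho)\ \le\ \rho\,\kappa(1).
\]
\end{corollary}
\begin{proof}
Both lower bounds follow from Theorem~\ref{thm:main}.
For the upper bound we may assume that $\kappa(1)$ is finite.
Replace every lower quota by $\ell_{\min}$, and take a $\kappa(1)$-stable matching of the resulting instance.
A closed hospital has fewer than $\ell_{\min}\le\ell(h)$ suitors.
An open hospital has at least $\ell_{\min}/\kappa(1)\ge\ell(h)/(\rho\,\kappa(1))$ residents.
\end{proof}

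Thus either no constant suffices even for identical lower quotas, or $\kappa(\rho)=\Theta(\rho)$.
In the second case, simply treating every hospital as if it had the smallest lower quota is optimal in the worst case, up to a constant factor.

\section{Hardness Results}\label{sec:hardness}

We now turn Theorem~\ref{thm:main} into a hardness result.
As in reductions for the exact problem~\cite{BH22}, an unsolvable subinstance penalizes wrong choices.
Here the variable gadget must also keep working when lower quotas are relaxed.

\begin{theorem}\label{thm:hard}
For every fixed integer $\alpha\ge1$, it is NP-hard to distinguish instances that have a stable matching from instances that have no $\alpha$-stable matching.
This holds for uncapacitated instances with three values of lower quotas.
\end{theorem}
\begin{proof}
We reduce from 3-SAT.
Let $\varphi$ be a formula with $m\ge1$ clauses.
For each clause, take a separate copy of $I_\alpha$ with $q=2\sigma$; the size of a copy depends only on $\alpha$.
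Let $\tau=m\sigma q$ be the total number of base residents, and put
\[
Q=\alpha(2\tau+1)+1.
\]
For each variable $y$, add two \emph{literal hospitals} $h_y$ and $h_{\bar y}$ with lower quota $Q$, and $Q$ \emph{variable residents} with the following lists.
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{ll}
$Q-\tau-1$ residents: & $h_y\quad h_{\bar y}$\\
$\tau+1$ residents: & $h_{\bar y}\quad h_y$
\end{tabular}
\end{center}
In the copy belonging to a clause, every base resident puts the hospitals of that clause's literals at the top of her list, in any order.
Every upper quota equals the total number of residents, and the literal hospitals have arbitrary preferences.
The construction takes polynomial time.

Suppose first that $\varphi$ has a satisfying assignment.
Let $S$ consist of all small hospitals and the hospitals of the true literals.
We claim that $M_S$ is stable.
It has no blocking pair, by definition.
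Each small hospital receives its $\rho q$ key and reserve residents, and each true literal's hospital receives the $Q$ residents of its variable.
So all open hospitals meet their lower quotas.
Every base resident is at a literal hospital, since her clause is satisfied.

It remains to count the suitors of the closed hospitals.
The only suitors of a large hospital are its $(\rho-1)q<\rho^2q$ key residents.
A closed hospital $h_y$ has at most $(Q-\tau-1)+\tau<Q$ suitors.
A closed hospital $h_{\bar y}$ has at most $(\tau+1)+\tau<Q$ suitors.
Hence there is no blocking coalition.

Conversely, suppose that $M$ is $\alpha$-stable.
If $h_y$ is open, then all variable residents who rank it first are assigned to it.
Consequently $|M(h_{\bar y})|\le2\tau+1<Q/\alpha$, and $h_{\bar y}$ is closed.
Set $y$ to true if and only if $h_y$ is open.
Then the hospital of every false literal is closed.

If some clause were false, all residents of its copy would be unmatched or assigned inside that copy.
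The restriction of $M$ to the copy would then be an $\alpha$-stable matching of $I_\alpha$, contrary to Theorem~\ref{thm:main}.
Therefore $\varphi$ is satisfiable.
\end{proof}

\begin{corollary}
Unless P${}={}$NP, there is no constant $\alpha$ and no polynomial-time algorithm that finds an $\alpha$-stable matching in every instance that has a stable matching.
In particular, the problem of finding an unblocked matching that maximizes the minimum satisfaction ratio of the open hospitals has no polynomial-time constant-factor approximation.
\end{corollary}
\begin{proof}
We may round $\alpha$ up to an integer.
Whether a given matching is $\alpha$-stable can be checked in polynomial time, so such an algorithm would distinguish the two cases of Theorem~\ref{thm:hard}.
\end{proof}

\section{Concluding Remarks}

We have shown that reduced service levels and closures, even when used together, do not reconcile lower quotas with stability.
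No constant satisfaction ratio can be promised to every open hospital.
Even in markets where all open hospitals can be fully satisfied, attaining a constant ratio is NP-hard.

The main open case is that of identical lower quotas, that is, whether $\kappa(1)$ is finite~\cite{FGH25}.
Our proof uses the two quota values in an essential way.
The key and reserve residents of $a$ must be numerous enough to force $b_a$ to open (Lemma~\ref{lem:switch}), yet too few to keep $a$ open (Lemma~\ref{lem:few}).
With a single quota these requirements conflict.

The quantitative picture is also incomplete.
In terms of the largest lower quota $L$, the worst factor lies between $\Omega(\sqrt{\log L})$ and $L$.
In terms of the number of hospitals, our lower bound is limited by the size of the digraphs in Theorem~\ref{thm:digraph}.
A construction that avoids these digraphs could give a much faster rate of growth.

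\end{document}
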